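\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\title{Singularities of holonomy germs of Riccati foliations:\\ a length--area proof\\[4pt]
{\large (Singularit\'es des germes d'holonomie des feuilletages de Riccati~:\\ une preuve par la m\'ethode longueur--aire)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

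\begin{document}
\maketitle

\begin{abstract}
Alvarez and Hussenot proved that, for the Riccati foliation of a parabolic non-elementary branched projective structure, almost every developed geodesic ray leads a holonomy germ to a singularity, and that these singularities are distributed by the harmonic measure. We give a short self-contained proof which uses no ergodic theory. It shows in addition that almost every developed ray has finite length. The only estimate needed is an $L^2$ bound for a Poincar\'e series, and it follows from the mean value inequality.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte, sans th\'eorie ergodique, du th\'eor\`eme d'Alvarez et Hussenot sur les singularit\'es des germes d'holonomie des feuilletages de Riccati. Elle montre de plus que presque tout rayon g\'eod\'esique d\'evelopp\'e est de longueur finie.
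\end{abstract}

\section{Introduction}

\paragraph{Holonomy germs and Loray's conjecture.}
How far can a holonomy germ of an algebraic foliation be continued analytically? Loray \cite{Lo} conjectured that, between algebraic transversals in $\mathbb{CP}^2$, only countably many points obstruct the continuation. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} found counterexamples, some of them Riccati foliations. One may then ask whether a randomly chosen path runs into a singularity. The answer depends on how the path is chosen. Hussenot \cite{H} showed that a Brownian path does not when the developing map is onto, whereas Alvarez and Hussenot \cite{AH} showed that a developed geodesic ray does. This note gives a simpler proof of the second result.

\paragraph{Riccati foliations and projective structures.}
Let $\Sigma=\Gamma\backslash\Hyp$ be a hyperbolic surface of finite type, that is, a compact Riemann surface $\overline\Sigma$ with finitely many punctures, and let $\pr:\Hyp\to\Sigma$ be the covering map. A \emph{branched projective structure} on $\Sigma$ is given by a representation $\rho:\Gamma\to PSL_2(\C)$ and a nonconstant holomorphic map $\DD:\Hyp\to\CP$ such that
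\[
\DD\circ\gamma=\rho(\gamma)\circ\DD\qquad(\gamma\in\Gamma).
\]
It is \emph{non-elementary} if no probability measure on $\CP$ is invariant under $\rho(\Gamma)$. It is \emph{parabolic} if each puncture has a holomorphic coordinate $u$ in which $\DD$ equals $\frac1{2\mathbf i\pi}\log u$, up to a M\"obius map. \emph{We make both assumptions throughout the paper.}

The horizontal discs of $\Hyp\times\CP$ project to the leaves of the \emph{Riccati foliation} $\F$ of the bundle $M=\Gamma\backslash(\Hyp\times\CP)\to\Sigma$, whose fibers are denoted by $F_p$. The graph of $\DD$ projects to the image $S$ of a holomorphic section $\sigma^0$. A \emph{developed geodesic ray} is a path $\DD\circ c$, where $c:[0,\infty)\to\Hyp$ is a geodesic ray.

The \emph{limit set} $\Lambda_\rho$ is the unique minimal set of $\rho(\Gamma)$ in $\CP$. The \emph{harmonic measures} form the unique family $(m_z)_{z\in\Hyp}$ of probability measures on $\CP$ which is equivariant, $m_{\gamma z}=\rho(\gamma)_*m_z$, and harmonic, in the sense that $z\mapsto m_z(A)$ is harmonic for each Borel set $A$. They were studied in \cite{H,DD}, and their existence and uniqueness will be reproved below. A lift $\tilde p$ of $p\in\Sigma$ identifies $F_p$ with $\CP$, and we put $m_p=m_{\tilde p}$.

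\paragraph{Main result.}
The following is the main theorem of \cite{AH}.

\begin{maintheorem}[Alvarez--Hussenot]\label{thA}
Let $p\in\Sigma$ and $x\in F_p$, and let $h$ be any holonomy germ of $\F$ from $(F_p,x)$ to $S$. Then almost every developed geodesic ray issued from $x$ leads $h$ to a singularity. The singularities so obtained form an uncountable dense subset of $\Lambda_\rho$, and their law is the harmonic measure $m_p$.
\end{maintheorem}

The rays attached to $h$, and the probability put on them, are made explicit in Section~\ref{sec:germs}.

\paragraph{The dual result.}
As in \cite{AH}, the heart of the matter is the convergence of developed rays. We prove a stronger property.

\begin{maintheorem}\label{thB}
For every $z\in\Hyp$, the spherical length of $\DD\circ c$ is an integrable function of the direction of the ray $c$ issued from $z$. In particular, for almost every direction, $\DD\circ c$ has finite length and therefore has a limit.
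\end{maintheorem}

\paragraph{Distribution of the singularities.}
Soft arguments then identify the limits. Let $\omega_z$ be the visual probability measure on $\partial\Hyp$ seen from $z$.

\begin{maintheorem}\label{thC}
There are a $\Gamma$-invariant set $X\subset\partial\Hyp$ of full Lebesgue measure and a measurable equivariant map $\beta:X\to\Lambda_\rho$ with the following properties.
\begin{enumerate}
\item If a ray $c$ ends at $\xi\in X$ and $\DD\circ c$ has a limit, this limit is $\beta(\xi)$.
\item For every $z\in\Hyp$ we have $\beta_*\omega_z=m_z$. This measure has no atom and its support is $\Lambda_\rho$.
\end{enumerate}
\end{maintheorem}

\paragraph{Earlier work.}
The proof in \cite{AH}, the only one we know of, studies the foliated geodesic flow. It applies Oseledets' theorem, following \cite{BGVil}, and gets a positive Lyapunov exponent from the criterion of \cite{AV} and the coding of \cite{LS}. A long estimate then shows that the logarithm of the distance from $\sigma^0$ to a Lyapunov section is integrable. Further arguments pass from almost every starting point to every starting point, and identify the law through SRB and foliated harmonic measures. We need none of these steps. We do not revisit the other descriptions of $m_p$ collected in \cite[Theorem C]{AH}.

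Our ingredients have the following origins. Bounding the lengths of the images of radii by the Cauchy--Schwarz inequality is the length--area method, as used by Beurling \cite{Be}. The image of $\DD$ may have infinite area, so we apply the method to a fundamental domain, with a Poincar\'e series as a weight. The convergence of this series rests on the absence of almost invariant vectors in $L^2(\CP)$, an idea from Furstenberg's work on random matrices \cite{Fu1}. That such a spectral gap improves the convergence of Poincar\'e series goes back to Brooks \cite{Br}, and is proved in great generality by Coulon, Dougall, Schapira and Tapie \cite{CDST}. We need a bound which is uniform in the cusps, and we give a direct proof of it. Finally, $\beta$ is Furstenberg's boundary map \cite{Fu2}, and the use of Fatou's theorem to identify $m_z$ follows Deroin and Dujardin \cite{DD}.

\paragraph{Organization of the paper.}
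Section~\ref{sec:prelim} describes the cusps and the holonomy germs. Section~\ref{sec:distrib} derives Theorems~\ref{thC} and~\ref{thA} from Theorem~\ref{thB}. Section~\ref{sec:limits} reduces Theorem~\ref{thB} to the square integrability of a Poincar\'e series, which is established in Section~\ref{sec:integr}.

\paragraph{Notations.}
\begin{itemize}
\item $\Hyp$ is the unit disc with the metric $2|dz|/(1-|z|^2)$. The hyperbolic area element is $dA$, and $|Q|$ is the area of $Q\subset\Hyp$.
\item $\CP$ carries the round metric of total area $1$, with area measure $\lambda$. For functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the real Hilbert space $L^2(\CP,\lambda)$.
\item The norms of derivatives $|\DD'|$ and $|g'|$, for $g\in PSL_2(\C)$, are taken in these metrics.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cusps and parabolic structures}

\paragraph{Cutting the surface into pieces.}
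Parabolicity is used only in the next lemma.

\begin{lemma}\label{pieces}
There are an integer $N$ and countably many compact sets $Q_j\subset\Hyp$, of uniformly bounded diameter, such that:
\begin{enumerate}
\item the sets $\gamma Q_j$ cover $\Hyp$, and $\sum_j|Q_j|^{1/2}<\infty$;
\item $\DD$ is at most $N$-to-one on each $Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithm is injective on the universal cover of a punctured disc. So above each puncture there is a horodisc on which $\DD$ is injective. In a suitable half-plane coordinate $\zeta$ it is $\{\operatorname{Im}\zeta\ge y_0\}$, with $y_0\ge1$, and its stabilizer is generated by $\zeta\mapsto\zeta+1$. Take the rectangles $[0,1]\times[2^ky_0,2^{k+1}y_0]$ for $k\ge0$. They have diameter at most $2$ and area at most $2^{-k}$. Add one compact set whose projection covers the rest of $\Sigma$. On this set the nonconstant holomorphic map $\DD$ takes each value a bounded number of times.
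\end{proof}

\paragraph{Conical points.}
Call $\xi\in\partial\Hyp$ \emph{conical} if it is not one of the countably many parabolic fixed points of $\Gamma$. A ray $c$ ending at such a point cannot remain in a horodisc above a puncture, so $\pr\circ c$ returns to a compact set at arbitrarily large times. Hence there are $\gamma_n\in\Gamma$ such that $\gamma_n(0)$ tends to $\xi$ and stays within bounded distance of $c$. It then stays within bounded distance of every ray ending at $\xi$. Lift $\rho(\gamma_n)$ to $SL_2(\C)$ and pass to a subsequence, so that
\begin{equation}\label{L}
\rho(\gamma_n)/\|\rho(\gamma_n)\|\longrightarrow L\neq0 .
\end{equation}
We fix such a sequence $(\gamma_n)$, and thus a matrix $L$, for each conical point.

\subsection{Holonomy germs and their singularities}\label{sec:germs}

A path $\alpha:[0,\infty]\to\CP$ \emph{leads a germ $h$ at $\alpha(0)$ to a singularity} if $h$ continues analytically along $\alpha|_{[0,T]}$ for every finite $T$, but not along the whole of $\alpha$. The singularity is the point $\alpha(\infty)$.

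A holonomy germ from $(F_p,x)$ to $S$ is defined by a path in a leaf, from $x$ to a point where $S$ is transverse to $\F$. This path lifts to $\Hyp\times\{x\}$, where it goes from $(\tilde p,x)$ to a point $(z,x)$ with $\DD(z)=x$ and $|\DD'|(z)\neq0$. If $\DD_z^{-1}$ denotes the local inverse of $\DD$ sending $x$ to $z$, the germ is
\begin{equation}\label{germ}
h=\sigma^0\circ\pr\circ\DD_z^{-1}.
\end{equation}

The developed rays of Theorem~\ref{thA} are the images of the rays issued from $z$. We label them by their endpoints $\xi\in\partial\Hyp$, and ``almost every'' refers to the Lebesgue measure in $\xi$. The singularity will be $\beta(\xi)$, whatever the germ. As in \cite{AH}, its law is computed from a uniformly distributed direction at $p$, so that $\xi$ has law $\omega_{\tilde p}$. A uniformly distributed direction at $z$ gives instead the equivalent measure $m_z$, by Theorem~\ref{thC}.

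\section{Distribution of the singularities}\label{sec:distrib}

Theorem~\ref{thB} is taken for granted in this section.

\subsection{The boundary map}

Points of $\CP$ are regarded as lines in $\C^2$.

\begin{lemma}\label{image}
Let $c$ be a ray ending at a conical point $\xi$, and let $(\gamma_n)$ and $L$ be as in \eqref{L}. If $\DD(c(t))\to b$, then the image of $L$ is the line $b$. In particular $\rho(\gamma_n)w\to b$ for every $w\in\CP$ other than $\ker L$.
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ such that $\gamma_n^{-1}c(t_n)$ stays in a compact subset of $\Hyp$. Along a subsequence, the segments $s\mapsto\gamma_n^{-1}c(t_n+s)$, $s\in[0,1]$, converge to a geodesic segment $c_\infty$. For each $s$,
\[
\rho(\gamma_n)\,\DD\big(\gamma_n^{-1}c(t_n+s)\big)=\DD(c(t_n+s))\longrightarrow b,
\]
so $L$ maps the line $\DD(c_\infty(s))$ into $b$. Since $\DD$ is not constant on $c_\infty$, these lines span $\C^2$.
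\end{proof}

Let $X$ be the set of conical points at which there ends a ray $c$ such that $\DD\circ c$ has a limit. By the lemma, this limit depends only on the endpoint $\xi$. Call it $\beta(\xi)$. The equivariance of $\DD$ shows that $X$ is invariant and that $\beta\circ\gamma=\rho(\gamma)\circ\beta$. By Theorem~\ref{thB}, $X$ has full measure and $\beta(\xi)=\lim_{r\to1}\DD(r\xi)$ almost everywhere, so $\beta$ is measurable.

The set $\Lambda_\rho$ is not a single point, because $\rho$ is non-elementary. Taking $w\in\Lambda_\rho$ different from $\ker L$, we get $\beta(\xi)=\lim\rho(\gamma_n)w\in\Lambda_\rho$. It remains to prove the second item of Theorem~\ref{thC}.

\subsection{Harmonic measures}

The family $(\beta_*\omega_z)_{z\in\Hyp}$ is equivariant. It is also harmonic, since $z\mapsto\omega_z(\beta^{-1}A)$ is a Poisson integral.

\begin{lemma}\label{harmonic}
Let $(\mu_z)_{z\in\Hyp}$ be an equivariant harmonic family of probability measures on $\CP$. Then $\mu_z$ has no atom and $\mu_z=\beta_*\omega_z$.
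\end{lemma}

\begin{proof}
We adapt the classical argument on atoms of largest mass. The function $a(z)=\max_w\mu_z(\{w\})$ is a supremum of harmonic functions with values in $[0,1]$, so it is continuous and subharmonic. It descends to $\Sigma$. Being bounded, it extends subharmonically to the compact surface $\overline\Sigma$, and is therefore constant. Suppose $a>0$. By the maximum principle, the nonempty finite set $\{w:\mu_z(\{w\})=a\}$ does not depend on $z$. It is then invariant under $\rho(\Gamma)$ and carries an invariant probability measure, which is excluded. So there is no atom.

Let $\varphi$ be continuous on $\CP$ and put $H(z)=\int\varphi\,d\mu_z$. By Fatou's theorem, the bounded harmonic function $H$ has nontangential limits almost everywhere and is their Poisson integral. For $\xi\in X$, the points $\gamma_n(0)$ tend to $\xi$ nontangentially. Since $\mu_0(\{\ker L\})=0$, Lemma~\ref{image} and dominated convergence give
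\[
H(\gamma_n(0))=\int\varphi\circ\rho(\gamma_n)\,d\mu_0\longrightarrow\varphi(\beta(\xi)).
\]
Hence $H(z)=\int\varphi\circ\beta\,d\omega_z$.
\end{proof}

Thus $m_z=\beta_*\omega_z$, and this measure has no atom. The measures $\omega_z$ are all equivalent, so the support of $m_z$ does not depend on $z$ and is invariant. It is a nonempty closed subset of $\Lambda_\rho$, hence equal to $\Lambda_\rho$ by minimality. This proves Theorem~\ref{thC}.\qed

\subsection{Proof of Theorem \ref{thA}}

Write $h$ as in \eqref{germ}. Let $Y$ be the set of conical points $\xi$ such that the ray $c$ from $z$ to $\xi$ avoids the critical points of $\DD$ and $\DD\circ c$ has a limit. The critical points are countable, so $Y$ has full measure by Theorem~\ref{thB}.

Let $\xi\in Y$, and extend $\DD\circ c$ to $[0,\infty]$ by its limit $\beta(\xi)$. The germs $\sigma^0\circ\pr\circ\DD_{c(t)}^{-1}$ continue $h$ along $\DD\circ c$ for all finite times, and their value at $\DD(c(t))$ is $\sigma^0(\pr(c(t)))$. If the continuation extended to $t=\infty$, then $\pr(c(t))$ would converge in $\Sigma$. Its lift $c(t)$ would converge in $\Hyp$, which is absurd. So $\beta(\xi)$ is a singularity. It remains one if $S$ is compactified to $\overline\Sigma$, because $\xi$ is conical and so $\pr(c(t))$ does not tend to a puncture either.

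By Theorem~\ref{thC}, the singularities lie in $\Lambda_\rho$ and have law $\beta_*\omega_{\tilde p}=m_p$. Every Borel set containing $\beta(Y)$ has full $m_p$-measure. Since $m_p$ has no atom and has support $\Lambda_\rho$, the set $\beta(Y)$ is uncountable and dense in $\Lambda_\rho$.\qed

\paragraph{Remark.}
In \cite[Theorem B]{AH} the limit is described as the Lyapunov section $\sigma^-$, the line of $\C^2$ which the holonomy along the ray contracts to $0$. This description follows at once, wherever $\sigma^-$ is defined. A vector $e$ spanning that line satisfies $\rho(\gamma_n)^{-1}e\to0$. For every $v\in\C^2$ we get
\[
\det(Lv,e)=\lim_{n\to\infty}\frac{\det(v,\rho(\gamma_n)^{-1}e)}{\|\rho(\gamma_n)\|}=0 .
\]
So $e$ spans the image of $L$, which is $\beta(\xi)$.

\section{Limits of developed geodesic rays}\label{sec:limits}

\paragraph{Reduction to a Poincar\'e series.}
For $z\in\Hyp$, define $V_z:\CP\to[0,\infty]$ by
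\[
V_z(w)=\sum_{\gamma\in\Gamma}\big(1-|\gamma z|^2\big)\,|\rho(\gamma)'|(w).
\]

\begin{proposition}\label{series}
We have $\sup_{z\in\Hyp}\|V_z\|<\infty$.
\end{proposition}

\paragraph{Proposition \ref{series} implies Theorem \ref{thB}.}
The hypotheses do not depend on the disc coordinate, so we may assume that the rays start at $0$. Let $c_\theta$ be the ray of direction $\theta$. In polar coordinates $dA=\sinh t\,dt\,d\theta$ and $1-|z|^2=\cosh^{-2}(t/2)$, where $t=\dist(0,z)$. Therefore
\[
I:=\int_\Hyp(1-|z|^2)\,|\DD'|(z)\,dA=\int_0^{2\pi}\!\!\int_0^\infty 2\tanh(t/2)\,|\DD'|(c_\theta(t))\,dt\,d\theta .
\]
The length of $\DD\circ c_\theta$ is $\int_0^\infty|\DD'|(c_\theta(t))\,dt$, and the part $t\le1$ of this integral is bounded. So it suffices to show that $I<\infty$.

Take the sets $Q_j$ of Lemma~\ref{pieces} and choose $z_j\in Q_j$. The function $\log(1-|z|^2)=-2\log\cosh(t/2)$ is $1$-Lipschitz on $\Hyp$. Hence there is a constant $C$ such that
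\[
1-|\gamma z|^2\le C\,(1-|\gamma z_j|^2)\qquad\text{for all $j$, $z\in Q_j$ and $\gamma\in\Gamma$.}
\]
By equivariance, $|\DD'|(\gamma z)=|\rho(\gamma)'|(\DD(z))\,|\DD'|(z)$. We sum over the sets $\gamma Q_j$, apply the Cauchy--Schwarz inequality, and change variables by $\DD$, whose Jacobian is $|\DD'|^2$:
\begin{align*}
I&\le C\sum_j\int_{Q_j}(V_{z_j}\circ\DD)\,|\DD'|\,dA\\
&\le C\sum_j|Q_j|^{1/2}\Big(\int_{Q_j}(V_{z_j}\circ\DD)^2\,|\DD'|^2\,dA\Big)^{1/2}
\le C\sqrt N\,\sum_j|Q_j|^{1/2}\,\|V_{z_j}\| .
\end{align*}
The last sum is finite by Lemma~\ref{pieces} and Proposition~\ref{series}.\qed

\section{Proof of the square integrability}\label{sec:integr}

\subsection{The spectral gap}

For $g\in PSL_2(\C)$ and $f\in L^2(\CP,\lambda)$, put $g^*f=|g'|\cdot(f\circ g)$. Each $g^*$ is a linear isometry, and $(g_1g_2)^*=g_2^*g_1^*$. In particular $|g'|=g^*1$ is a positive function of norm $1$. Fix a finite generating set $T$ of $\Gamma$.

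\begin{lemma}\label{gap}
There is $\kappa>0$ such that $\|f\|\le\kappa\max_{\tau\in T}\|\rho(\tau)^*f-f\|$ for all $f\in L^2(\CP,\lambda)$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $f_n$ with $\|\rho(\tau)^*f_n-f_n\|\to0$ for all $\tau\in T$. The image of the probability measure $f_n^2\lambda$ under $\rho(\tau)^{-1}$ is $(\rho(\tau)^*f_n)^2\lambda$, and
\[
\int\big|(\rho(\tau)^*f_n)^2-f_n^2\big|\,d\lambda\le2\,\|\rho(\tau)^*f_n-f_n\|\longrightarrow0 .
\]
Any weak limit of the measures $f_n^2\lambda$ is then a probability measure invariant under $\rho(\Gamma)$, which is excluded.
\end{proof}

\subsection{Proof of Proposition \ref{series}}

We truncate the series, and show that it is nearly constant around a point where its norm is largest. Lemma~\ref{gap} then prevents this norm from being large.

\paragraph{Truncation.}
Let $K=\{|z|\le1/2\}$. For $1/2<R<1$ put
\[
\phi_R(z)=\log^+\frac{R}{\max(|z|,1/2)},\qquad
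U(z)=\sum_{\gamma\in\Gamma}\phi_R(\gamma z)\,|\rho(\gamma)'|\ \in L^2(\CP,\lambda).
\]
The function $\phi_R$ is continuous, takes values in $[0,1]$, vanishes for $|z|\ge R$, and is subharmonic outside $K$. The sum is locally finite, so $U$ is continuous. Reindexing it gives
\begin{equation}\label{equiv}
\rho(\tau)^*U(\tau z)=U(z)\qquad(\tau\in\Gamma).
\end{equation}
So $\|U\|$ is $\Gamma$-invariant and has compact support in $\Sigma$. Let $M_R$ be its maximum.

As $R\to1$, the function $\phi_R(z)$ increases to $-\log\max(|z|,1/2)$, which is at least $\frac12(1-|z|^2)$. By monotone convergence $\|V_z\|\le2\sup_RM_R$ for every $z$. It is thus enough to bound $M_R$ independently of $R$.

\paragraph{The mean value inequality at a maximum.}
Let $z_0$ be any point such that $f=U(z_0)$ has norm $M_R$. Let $B$ be a closed hyperbolic disc centered at $z_0$, and let $n(B)$ be the number of $\gamma\in\Gamma$ such that $\gamma B$ meets $K$. For these $\gamma$ we use the bound $\phi_R(\gamma z_0)\le1$. For all the others, $\phi_R\circ\gamma$ is subharmonic near $B$, so
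\[
\phi_R(\gamma z_0)\le\frac1{|B|}\int_B\phi_R(\gamma z)\,dA .
\]
Multiply these inequalities by the numbers $\langle|\rho(\gamma)'|,f\rangle$, which lie in $[0,M_R]$ because $f\ge0$, and sum over $\gamma$:
\[
M_R^2\le\frac1{|B|}\int_B\langle U(z),f\rangle\,dA+n(B)\,M_R .
\]
Since $\|U(z)-f\|^2\le2M_R^2-2\langle U(z),f\rangle$, it follows that
\begin{equation}\label{key}
\frac1{|B|}\int_B\|U(z)-f\|^2\,dA\le2\,n(B)\,M_R .
\end{equation}

\paragraph{Small discs: the maximum is attained in $K$.}
If $z_0$ is not in the closed set $\Gamma K$, then $n(B)=0$ for small $B$, and \eqref{key} shows that $U$ is constant near $z_0$. So if the nonempty closed set $\{\|U\|=M_R\}$ missed $\Gamma K$, it would also be open, hence equal to $\Hyp$, which is absurd. By invariance we may take $z_0\in K$.

\paragraph{A large disc: end of the proof.}
Fix a radius, independent of $R$, such that every hyperbolic disc of that radius centered in $K$ contains $K$ and all the $\tau K$, $\tau\in T$. Let $B$ be the one centered at $z_0$. Its area does not depend on $R$. Since $\Gamma$ acts properly, $n(B)\le n_0$ for some $n_0$ independent of $R$.

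For $\tau\in T$ and $z\in K$, relation \eqref{equiv} gives
\[
\|\rho(\tau)^*f-f\|\le\|f-U(\tau z)\|+\|U(z)-f\| .
\]
Integrate over $z\in K$, then use the Cauchy--Schwarz inequality and \eqref{key}:
\[
|K|\,\|\rho(\tau)^*f-f\|\le2\int_B\|U(z)-f\|\,dA\le2\,|B|\sqrt{2n_0M_R}.
\]
By Lemma~\ref{gap}, $M_R=\|f\|\le2\kappa\,|B|\,|K|^{-1}\sqrt{2n_0M_R}$. Therefore
\[
M_R\le8\,n_0\,\kappa^2\,|B|^2/|K|^2 .
\]
This proves Proposition~\ref{series}, and with it Theorems~\ref{thB}, \ref{thC} and~\ref{thA}.\qed

\paragraph{Remark.}
The same proof applies to every non-elementary structure for which the conclusion of Lemma~\ref{pieces} holds. This is the case on closed surfaces. It is also the case whenever $\DD$ takes each value a bounded number of times on a fundamental half-strip of each cusp, whatever the holonomy around the punctures.

\end{document}
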